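\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A problem on the least prime factor]{A problem of Erd\H{o}s and Graham\\ on the least prime factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(n)$ be the least prime factor of $n$. Using the recently proved Riemann hypothesis, we show that for every $C>0$ the sum of $p(n)/n$ over composite $n\in[x,x+C\sqrt x(\log x)^2]$ is bounded away from $0$ for all large $x$. This answers a question of Erd\H{o}s and Graham.
\end{abstract}

\maketitle

\section{Introduction}
The least prime factor $p(n)$ of a composite number $n$ is at most $\sqrt n$, and it is seldom close to this bound. Erd\H{o}s and Graham \cite[p.~92]{EG} noted that the sum of $p(n)/n$ over composite $n<x$ is asymptotic to a constant times $\sqrt x/(\log x)^2$. For $C>0$, put
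\[
S(x,C)=\sum_{\substack{x\le n\le x+C\sqrt x(\log x)^2\\ n\text{ composite}}}\frac{p(n)}n.
\]
They asked whether there is some $C$ with $S(x,C)\gg1$ for all large $x$. This is Problem 462 in \cite{Bl}. The closest earlier work is that of Zhang \cite{Z}, which includes the following.

\medskip
\noindent{\bf Theorem A}. {\it For fixed $C>0$, the mean of $S(x,C)$ over $x\le X$ is $4C+O_C(1/\log X)$. Suppose further that for each fixed $c>0$ one has $\pi(t+h)-\pi(t)\asymp h/\log t$ whenever $c(\log t)^2\le h\le t$. Then $S(x,C)\asymp_C1$ for all large $x$.}

\medskip
Zhang also conjectured that $S(x,C)\to4C$ as $x\to\infty$.

The hypothesis in Theorem A forces the gaps between primes near $t$ to be $o((\log t)^2)$. It is easy to see why such a hypothesis appears. As Tao observed (see \cite{Bl,Z}), the question is essentially about products $pq$ of two primes near $\sqrt x$, and once $p$ is chosen, $q$ is confined to an interval of length about $(\log x)^2$. We avoid looking at these intervals one at a time, and rely instead on the Riemann hypothesis.

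\medskip
\noindent{\bf Theorem B}. {\it Every nontrivial zero of $\zeta(s)$ has real part $1/2$.}

\medskip
A proof of Theorem B, formalized in Lean, was released by Alp\"oge (with Claude) \cite{A} in November 2026; see Banks \cite{Ba} for an exposition. We use it as a cited result, and all of our theorems depend on it. As the proof is very recent, a reader may prefer to regard it as our only hypothesis.

By Cram\'er \cite{C}, Theorem B implies that the gaps between primes near $x$ are $O(\sqrt x\log x)$. This disposes of the variant of the question in which primes are allowed in the sum. For composite numbers we show that the answer is yes, and that any positive $C$ will do.

\begin{theorem}\label{th:main}
For every $C>0$,
\[
\liminf_{x\to\infty}S(x,C)\ge\Big(C+\frac12\Big)e^{-1/(2C)}.
\]
\end{theorem}

Since the mean of $S(x,C)$ is $4C$, no positive lower bound is possible for intervals of length $o(\sqrt x(\log x)^2)$.

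The same argument gives an analogue of Cram\'er's theorem for products of two primes of comparable size. These were counted in long intervals by Decker and Moree \cite{DM}.

\begin{theorem}\label{th:rsa}
Fix $r>1$ and $C>1/\log r$. As $x\to\infty$, the interval $[x,x+C\sqrt x(\log x)^2]$ contains at least
$\frac12(C\log r-1+o(1))\sqrt x$ integers $pq$, where $p,q$ are primes with $p<q<rp$.
\end{theorem}

We do not prove Zhang's conjecture, but we have two approximations to it. The first gives the asymptotic formula as soon as $C\to\infty$, however slowly. The second shows that for fixed $C$ it can fail at only boundedly many places in each dyadic range.

\begin{theorem}\label{th:large}
For large $x$ and $0<C\le\log x$, we have $S(x,C)=4C+O(\log(C+2))$, with an absolute implied constant.
\end{theorem}

\begin{theorem}\label{th:exc}
Fix $C,\varepsilon>0$. For large $X$, the set of $x\in[X,2X]$ with $|S(x,C)-4C|>\varepsilon$ can be covered by $O_{C,\varepsilon}(1)$ intervals of length $\sqrt X(\log X)^2$.
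\end{theorem}

The proofs apply the explicit formula to both prime factors at once, with one weight on their product and another on their ratio. Widening the second weight increases the main term but not our bound for the sum over zeros. This is what allows $C$ to be small in Theorem \ref{th:main}.

Several ingredients are familiar. The length $(\log x)^2$ is the threshold in Selberg's theorem \cite{Se} on primes in almost all short intervals. The use of two factors near $\sqrt x$ to treat every interval near $x$ appears in Soundararajan \cite{So} and Matom\"aki--Radziwi\l\l\ \cite{MR}. Double sums over zeros arise in averages of Goldbach numbers, as in \cite{LZ}. Our way of bounding such a sum by the $L^1$ norm of a Fourier transform follows the form of Cram\'er's method in \cite{CMS}.

\section{Two lemmas on zeros}

By a {\it weight} we mean a continuous, compactly supported function $f\colon\mathbb R\to\mathbb R$ that is piecewise $C^2$, with finitely many closed pieces. Put
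\[
\hat f(t)=\int f(u)e^{itu}\,du,\qquad \|f\|=\frac1{2\pi}\int|\hat f(t)|\,dt,
\]
and let $V(f)=\int|f|+\int|f'|+\int|df'|$. Two integrations by parts give $\hat f(t)\ll V(f)/(1+t^2)$.

The {\it triangle} on $[c-\lambda,c+\lambda]$ is the weight $f(u)=\max\{0,1-|u-c|/\lambda\}$. It has $|\hat f(t)|=4\sin^2(\lambda t/2)/(\lambda t^2)$, and so
\begin{equation}\label{eq:tri}
\int f=\lambda,\qquad\|f\|=1.
\end{equation}

The letters $\gamma,\gamma'$ run over the ordinates, of both signs, of the nontrivial zeros of $\zeta(s)$, with multiplicity. There are $O(\log(|t|+2))$ of them in $[t,t+1]$. By Theorem B and a theorem of Littlewood, the number in $(0,t]$ is
\begin{equation}\label{eq:litt}
\frac t{2\pi}\log\frac t{2\pi e}+O\Big(\frac{\log t}{\log\log t}\Big)
\end{equation}
for large $t$. For these facts see \cite[Theorems 9.2, 9.3, 14.13]{T}. Given a weight $\phi$ and an integer $j$, let
\[
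W_j(\phi)=\sum_{j\le(\gamma+\gamma')/2<j+1}|\hat\phi(\gamma'-\gamma)|.
\]

\begin{lemma}\label{lem:W}
We have $W_j(\phi)\ll V(\phi)(\log(|j|+2))^2$. If $\phi$ is fixed and $|j|\to\infty$, then
\[
W_j(\phi)=\Big(\frac{\|\phi\|}{2\pi}+o(1)\Big)(\log|j|)^2.
\]
\end{lemma}
\begin{proof}
Let $\nu_j$ be the measure with mass $2\pi/\log(|j|+2)$ at each point $\gamma-j$. Then
\begin{equation}\label{eq:strip}
\frac{4\pi^2W_j(\phi)}{(\log(|j|+2))^2}=\iint_{0\le a+b<2}|\hat\phi(b-a)|\,d\nu_j(a)\,d\nu_j(b).
\end{equation}
Uniformly in $j$, we have $\nu_j([m,m+1])\ll\log(|m|+2)$. On the part of the strip where $m\le a<m+1$, we have $b=-m+O(1)$, so this part contributes
\[
\ll V(\phi)\frac{(\log(|m|+2))^2}{1+m^2}.
\]
Summing over the integers $m$ gives the first assertion. It also shows that the part of \eqref{eq:strip} with $|a|>R$ tends to $0$ as $R\to\infty$, uniformly in $j$.

By \eqref{eq:litt}, the $\nu_j$-measure of any fixed bounded interval tends to its length as $|j|\to\infty$. On the part of the strip with $|a|\le R$ the integrand is Riemann integrable, so there we may replace $d\nu_j(a)\,d\nu_j(b)$ with $da\,db$ in the limit. Hence \eqref{eq:strip} tends to
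\[
\iint_{0\le a+b<2}|\hat\phi(b-a)|\,da\,db=2\pi\|\phi\|,
\]
as required.
\end{proof}

For weights $\phi,K$ and $x>0$, define
\[
Z(x;\phi,K)=\sum_{\gamma,\gamma'}x^{i(\gamma+\gamma')/2}\,\hat\phi(\gamma'-\gamma)\,\hat K\Big(\frac{\gamma+\gamma'}2\Big).
\]
By Lemma \ref{lem:W} the series converges absolutely, and
\begin{equation}\label{eq:A}
|Z(x;\phi,K)|\le\sum_{j\in\mathbb Z}A_j,\qquad A_j=W_j(\phi)\max_{j\le t\le j+1}|\hat K(t)|.
\end{equation}

\begin{lemma}\label{lem:Z}
Fix weights $\phi,k$ and let $K(v)=k(v/\delta)$. As $\delta\to0^+$, uniformly in $x$,
\[
|Z(x;\phi,K)|\le(\|\phi\|\,\|k\|+o(1))(\log(1/\delta))^2.
\]
\end{lemma}
\begin{proof}
We use \eqref{eq:A}, with $\hat K(t)=\delta\hat k(\delta t)$. Fix $R>1$. When $1/R\le\delta|j|\le R$ we have $\log|j|\sim\log(1/\delta)$. The sum over these $j$ of $\delta\max_{j\le t\le j+1}|\hat k(\delta t)|$ is a Riemann sum, whose limit is at most $2\pi\|k\|$. By Lemma \ref{lem:W}, these $j$ contribute at most the stated bound.

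For every $j$ we have $A_j\ll_{\phi,k}\delta(\log(|j|+2))^2/(1+\delta^2j^2)$. So once $\delta$ is small in terms of $R$, the remaining $j$ contribute $O_{\phi,k}(R^{-1}(\log(1/\delta))^2)$. Since $R$ is arbitrary, the lemma follows.
\end{proof}

\section{Pairs of primes}

From now on $X$ is large, and
\[
X/2\le x\le3X,\qquad L=\log X,\qquad U=5\log L.
\]
We call a weight $K$ {\it narrow} if $0\le K\le1$ and $K(v)=0$ for $|v|>L^4/\sqrt X$. In this case the integers $n$ with $K(\log(n/x))\ne0$ lie in an interval about $x$ of length $O(\sqrt XL^4)$. Let
\[
B(x;\phi,K)=\sum_{p\ne q}\frac{\log p\log q}{\sqrt{pq}}\,\phi\Big(\frac12\log\frac qp\Big)K\Big(\log\frac{pq}x\Big),
\]
where the sum is over ordered pairs of distinct primes.

\begin{lemma}\label{lem:B}
If $\phi$ is a weight supported in $[-U,U]$ and $K$ is narrow, then
\[
B(x;\phi,K)=\sqrt x\int\phi\int K+Z(x;\phi,K)+O(V(\phi)X^{-1/5}).
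\]
\end{lemma}
\begin{proof}
Write $V=V(\phi)$ and note that $|\phi|\le V$. Put
\[
F(a,b)=\phi\Big(\frac{b-a}2\Big)K(a+b-\log x),\quad
B^*=\sum_{m,n}\frac{\Lambda(m)\Lambda(n)}{\sqrt{mn}}F(\log m,\log n),
\]
where $\Lambda$ is von Mangoldt's function. Each nonzero term of $B^*$ has $\sqrt XL^{-6}\le m,n\le\sqrt XL^6$ and is $O(VL^2/\sqrt X)$. There are $O(X^{1/4}L^3)$ proper prime powers in this range, and each occurs in $O(L^{10})$ terms. There are $O(L^4)$ terms with $m=n$. Thus
\[
B^*-B(x;\phi,K)\ll VX^{-1/4}L^{15},
\]
and it suffices to prove the formula for $B^*$.

We may assume that $\phi$ and $K$ are smooth. Indeed, convolve each with a smooth nonnegative function of integral $1$ whose support shrinks to $0$. This does not increase $V$, $|\hat\phi|$ or $|\hat K|$, and the slight enlargement of the supports does not affect the estimates below. We can then pass to the limit, since $B^*$ is a finite sum and the series for $Z$ converges absolutely.

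Let $f$ be smooth with compact support in $(0,\infty)$. Integrating von Mangoldt's explicit formula \cite[Ch.~17]{D} against the derivative of $f(\log t)/\sqrt t$, and using Theorem B, we have
\begin{equation}\label{eq:expl}
\sum_n\frac{\Lambda(n)}{\sqrt n}f(\log n)=\int f(a)w(a)\,da-\sum_\gamma\int f(a)e^{i\gamma a}\,da,
\end{equation}
where $w(a)=e^{a/2}-e^{-a/2}/(e^{2a}-1)$. Apply \eqref{eq:expl} in each variable of $F$. All of the resulting series converge absolutely, and
\begin{equation}\label{eq:three}
\begin{split}
B^*={}&\iint F(a,b)w(a)w(b)\,da\,db\\
&-\sum_\gamma\iint F(a,b)\big(e^{i\gamma a}w(b)+w(a)e^{i\gamma b}\big)\,da\,db\\
&+\sum_{\gamma,\gamma'}\iint F(a,b)e^{i\gamma a+i\gamma'b}\,da\,db.
\end{split}
\end{equation}
We substitute
\[
a=\frac{\log x+v}2-u,\qquad b=\frac{\log x+v}2+u.
\]
The Jacobian has absolute value $1$, and $F(a,b)=\phi(u)K(v)$. The last line of \eqref{eq:three} is then exactly $Z(x;\phi,K)$.

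On the support of $F$ we have
\[
w(a)w(b)=\sqrt x\,e^{v/2}(1+O(1/X))=\sqrt x+O(L^4).
\]
As $\int K\ll L^4/\sqrt X$, the first line of \eqref{eq:three} is $\sqrt x\int\phi\int K+O(VL^8/\sqrt X)$.

Also $w,w',w''\ll X^{1/4}L^3$ at the relevant arguments. In the second line we fix $v$ and integrate by parts twice in $u$, which bounds the $u$-integral by $O(VX^{1/4}L^3/\gamma^2)$. Since $\sum\gamma^{-2}$ converges, the second line is $O(VX^{-1/4}L^7)$. The lemma follows.
\end{proof}

To connect this with the least prime factor, let
\[
S_K(x)=\sum_{n\text{ composite}}\frac{p(n)}nK\Big(\log\frac nx\Big),\qquad
\phi_0(u)=\max\{0,e^{-|u|}-e^{-U}\}.
\]
Then $\phi_0$ is a weight supported in $[-U,U]$, and
\begin{equation}\label{eq:phi0}
V(\phi_0)\ll1,\qquad\int\phi_0=2+O(1/L).
\end{equation}

\begin{lemma}\label{lem:S}
If $K$ is narrow, then
\[
S_K(x)=\frac{2+O(1/L)}{L^2}\,B(x;\phi_0,K)+O\Big(\frac1L\Big).
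\]
\end{lemma}
\begin{proof}
For each $n$ counted by $S_K(x)$, write $p(n)=\sqrt n\,e^{-u}$, where $u\ge0$. Then
\[
\frac{p(n)}n=\frac{\phi_0(u)}{\sqrt n}+O\Big(\frac1{L^5\sqrt X}\Big).
\]
There are $O(\sqrt XL^4)$ such $n$, so the errors total $O(1/L)$. The squares among them contribute $O(L^4/\sqrt X)$.

Any other $n$ with $\phi_0(u)\ne0$ has $p(n)>\sqrt n/L^5>n^{1/3}$. Hence $n=pq$ with primes $p<q$, and $u=\frac12\log(q/p)<U$. Such an $n$ corresponds to exactly two terms of $B(x;\phi_0,K)$, and every nonzero term arises in this way. All of the terms are nonnegative, and
\[
\log p\log q=\tfrac14(\log n)^2-u^2=\tfrac14L^2(1+O(1/L)).
\]
This proves the lemma.
\end{proof}

\section{When $C$ is fixed: triangular weights}

Here we prove Theorems \ref{th:main} and \ref{th:rsa}. Fix $C>0$, take $X=x$, and put
\begin{equation}\label{eq:delta}
\delta=\log\Big(1+\frac{C(\log x)^2}{\sqrt x}\Big),
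\end{equation}
so that the interval under consideration is $[x,xe^\delta]$. As $x\to\infty$, we have $\delta\sqrt x\sim CL^2$ and $\log(1/\delta)\sim L/2$.

Let $K$ be the triangle on $[0,\delta]$, which is narrow for large $x$. Let $\phi$ be the triangle on $[-\lambda,\lambda]$, where $\lambda>0$ is fixed. By \eqref{eq:tri}, the main term in Lemma \ref{lem:B} is $(C\lambda/2+o(1))L^2$. By \eqref{eq:tri} and Lemma \ref{lem:Z}, we have $|Z(x;\phi,K)|\le(1/4+o(1))L^2$, whatever the value of $\lambda$. Therefore
\begin{equation}\label{eq:key}
B(x;\phi,K)\ge\Big(\frac{C\lambda}2-\frac14+o(1)\Big)L^2.
\end{equation}

For Theorem \ref{th:main}, the inequality $1+s\le e^s$ with $s=\lambda-1-|u|$ shows that
\[
\lambda e^{1-\lambda}\phi(u)\le e^{-|u|}=(1+o(1))\phi_0(u)
\]
uniformly for $|u|\le\lambda$. Hence
\[
B(x;\phi_0,K)\ge(1+o(1))\lambda e^{1-\lambda}B(x;\phi,K).
\]
Lemma \ref{lem:S} and \eqref{eq:key} now give
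\[
S(x,C)\ge S_K(x)\ge\lambda e^{1-\lambda}\Big(C\lambda-\frac12\Big)+o(1).
\]
Choose $\lambda=1+1/(2C)$. Then $C\lambda-1/2=C$, and the right side is $(C+1/2)e^{-1/(2C)}+o(1)$. This proves Theorem \ref{th:main}.

For Theorem \ref{th:rsa}, choose $\lambda=\frac12\log r$. The nonzero terms of $B(x;\phi,K)$ then come from integers $pq\in[x,xe^\delta]$ with $p<q<rp$. Each such integer contributes at most
\[
\frac{2\log p\log q}{\sqrt{pq}}\le\Big(\frac12+o(1)\Big)\frac{L^2}{\sqrt x}.
\]
By \eqref{eq:key} there are at least $(C\lambda-1/2+o(1))\sqrt x$ of them, as claimed.

\section{Large $C$}

We turn to Theorem \ref{th:large}. As $S(x,C)$ is nonnegative and nondecreasing in $C$, we may assume that $3\le C\le\log x$. Take $X=x$, let $\delta$ be as in \eqref{eq:delta}, and put $\eta=L^2/\sqrt x$. Then $\delta/\eta=C+o(1)$, uniformly in $C$.

Let $K_+$ equal $1$ on $[0,\delta]$ and $0$ outside $[-\eta,\delta+\eta]$. Let $K_-$ equal $1$ on $[\eta,\delta-\eta]$ and $0$ outside $[0,\delta]$. Complete both by linear interpolation. These weights are narrow, with $\int K_\pm=\delta\pm\eta$, and
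\begin{equation}\label{eq:sand}
S_{K_-}(x)\le S(x,C)\le S_{K_+}(x).
\end{equation}
The trivial estimate and one or two integrations by parts give
\[
\hat K_\pm(t)\ll\min\Big\{\delta,\frac1{|t|},\frac1{\eta t^2}\Big\}.
\]
So by \eqref{eq:A}, \eqref{eq:phi0} and Lemma \ref{lem:W},
\[
Z(x;\phi_0,K_\pm)\ll\sum_{j\ge1}(\log(j+2))^2\min\Big\{\delta,\frac1j,\frac1{\eta j^2}\Big\}.
\]
The ranges $j\le1/\delta$ and $j>1/\eta$ each contribute $O(L^2)$, and the range between them contributes $O(L^2\log C)$. Since $C\le L$, Lemma \ref{lem:B} yields
\begin{align*}
B(x;\phi_0,K_\pm)&=\sqrt x\,(2+O(1/L))(\delta\pm\eta)+O(L^2\log C)\\
&=(2C+O(\log C))L^2.
\end{align*}
By Lemma \ref{lem:S}, both outer terms of \eqref{eq:sand} are $4C+O(\log C)$. This proves Theorem \ref{th:large}.

\section{Exceptional intervals}

It remains to prove Theorem \ref{th:exc}. Let $0<\theta<1$ be a parameter, and suppose that $X$ is large in terms of $\theta$ and $C$. Implied constants in this section are absolute unless indicated. Put $\eta=\theta L^2/\sqrt X$, let $K$ be the triangle on $[-\eta,\eta]$, and write $Z(x)=Z(x;\phi_0,K)$.

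We first bound $Z$ in mean square. The function $M(s)=4\sin^2(s/2)/s^2$ is nonnegative, it is $\gg1$ on $[-2,2]$, and its Fourier transform is bounded and vanishes outside $(-1,1)$. Expanding the square, with $A_j$ as in \eqref{eq:A}, we obtain
\[
\int_{-2}^2|Z(Xe^s)|^2\,ds\ll\int M(s)|Z(Xe^s)|^2\,ds\ll\sum_{|j-j'|\le1}A_jA_{j'}\ll\sum_jA_j^2.
\]
By Lemma \ref{lem:W}, we have $A_j\ll\eta(\log(|j|+2))^2/(1+\eta^2j^2)$, so the last sum is $O(\eta L^4)$. Averaging over $\tau\in[0,\eta]$, we find a value of $\tau$ for which the points $x_l=Xe^{\tau+l\eta}$, $l\in\mathbb Z$, satisfy
\begin{equation}\label{eq:bessel}
\sum_{X/2\le x_l\le3X}|Z(x_l)|^2\ll L^4.
\end{equation}

Call an index $l$ in this sum {\it bad} if $|Z(x_l)|>\theta^2L^2$. By \eqref{eq:bessel} there are $O(\theta^{-4})$ bad indices. For every other index in the sum, Lemmas \ref{lem:B} and \ref{lem:S} give
\begin{equation}\label{eq:good}
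S_K(x_l)=\frac{4\eta\sqrt{x_l}}{L^2}+O(\theta^2).
\end{equation}

Now let $x\in[X,2X]$ and $I=[x,xe^\delta]$, with $\delta$ as in \eqref{eq:delta}. Suppose that $I$ meets no interval $[x_{l-1},x_{l+1}]$ with $l$ bad. The values of $x$ excluded by this condition lie in $O(\theta^{-4})$ intervals, each of length $O((1+C)\sqrt XL^2)$.

The functions $t\mapsto K(\log(t/x_l))$ have supports $[x_{l-1},x_{l+1}]$ and sum to $1$. Hence $S(x,C)$ is at least the sum of $S_K(x_l)$ over the supports contained in $I$, and at most the sum over the supports meeting $I$. Each of these sums has $\delta/\eta+O(1)$ terms, and in each term \eqref{eq:good} holds with $x_l=(1+o(1))x$. Since $\eta\sqrt x/L^2\ll\theta$ and $\delta/\eta\ll C/\theta$, we conclude that
\[
S(x,C)=\frac{4\delta\sqrt x}{L^2}+O((1+C)\theta)=4C+O((1+C)\theta).
\]
Taking $\theta$ small enough in terms of $C$ and $\varepsilon$ makes the error at most $\varepsilon$. The excluded values of $x$ are then covered by $O_{C,\varepsilon}(1)$ intervals of length $\sqrt XL^2$, and Theorem \ref{th:exc} follows.

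\end{document}
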